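\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\proofin}[1]{\par\hfill{\normalfont\footnotesize\fbox{Proof in Appendix~\ref{#1}}}}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\ba}{\bar\alpha}

\begin{document}
\title{Contraction of R\'enyi Divergences:\\Monotonicity over the Whole Range of Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the distribution-dependent Strong Data-Processing Inequality (SDPI) constant $\eta_\alpha(\mu,K)$ of the R\'enyi Divergence varies with the order $\alpha$. Vandenbroucque, Esposito and Gastpar proved that it is non-decreasing on $[1,\infty]$. We settle the question of monotonicity on all of $[0,\infty]$. For every channel and every reference measure, the constant is non-increasing on $[0,\frac12]$. The threshold $\frac12$ is optimal: for any two orders in $[\frac12,1]$, either constant can be the larger one, already with binary inputs. Thus $[0,\frac12]$ and $[1,\infty]$ are exactly the maximal intervals of universal monotonicity. Above order one we prove a converse: up to pointwise limits, every $[0,1]$-valued function whose product with $\alpha-1$ is convex is the SDPI constant of a binary-input channel. Finally, the reverse KL constant bounds all orders in $[0,1]$, and for fully supported reference measures the constant of order infinity bounds every order.
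\end{abstract}

\begin{center}
\fbox{\begin{minipage}{0.95\linewidth}\small
\begin{center}\textbf{Summary}\end{center}
\textbf{Monotonicity} (Theorems~\ref{thm:main} and~\ref{thm:sharp}): the map $\alpha\mapsto\eta_\alpha(\mu,K)$ is
\begin{center}
\begin{tabular}{ll}
on $[0,\frac12]$: & always non-increasing,\\
on subintervals of $[\frac12,1]$: & not universally monotone in either direction,\\
on $[1,\infty]$: & always non-decreasing (due to~\cite{VEG}).
\end{tabular}
\end{center}
\textbf{Converse above order one} (Theorem~\ref{thm:converse}): $\zeta:(1,\infty)\to[0,1]$ is a pointwise limit of R\'enyi-SDPI constants if and only if $(\alpha-1)\zeta(\alpha)$ is convex.

\smallskip
\textbf{Bounds by the extreme orders} (Proposition~\ref{prop:bounds}): $\eta_\alpha(\mu,K)\le\eta_0(\mu,K)$ for $\alpha\in[0,1]$, and $\eta_0(\mu,K)\le\eta_\infty(\mu,K)$ when $\mu$ has full support.
\end{minipage}}
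\end{center}

\section{Introduction}
A Strong Data-Processing Inequality (SDPI) bounds the fraction of a divergence that survives the passage through a channel. For the KL Divergence and other $\varphi$-Divergences, the optimal fraction has been studied for decades~\cite{AG,CRS,Raginsky}. R\'enyi Divergences~\cite{vEH} attach a whole family of such constants $\eta_\alpha(\mu,K)$ to a reference measure $\mu$ and a channel $K$. Since they are rarely computable in closed form, it is useful to know when an inequality proved at one order can be used at another.

Jin et al.~\cite{JEG} showed that the $\chi^2$-SDPI constant is a lower bound at every finite positive order. Vandenbroucque, Esposito and Gastpar then proved that $\alpha\mapsto\eta_\alpha(\mu,K)$ is non-decreasing on $[1,\infty]$ and that $(\alpha-1)\eta_\alpha(\mu,K)$ is convex on $(1,\infty)$~\cite[Theorems~1 and~2]{VEG}. For orders in $(0,1)$, they observed numerically that the constant can decrease. More recently, Moore and Esposito~\cite{ME} related the orders above one to hypercontractivity, and Yadav~\cite{Yadav} proved monotonicity of the distribution-independent constant for symmetrised R\'enyi Divergences. Below order one, the distribution-independent constant does not depend on $\alpha$~\cite[Theorem~8]{VEG}, so the question there concerns a fixed reference measure. To our knowledge, no monotonicity result was available in that setting.

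We show that monotonicity holds in the opposite direction up to the order $\frac12$, and that it fails beyond that order. Together with the theorem of~\cite{VEG}, this determines every interval on which the constant is monotone for all pairs $(\mu,K)$.

\subsection{Contributions and Organisation}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:properties}, we state the monotonicity theorem on $[0,\frac12]$, outline its proof, and extend it to general alphabets. We then show that the threshold cannot be moved, and that the properties found in~\cite{VEG} characterise the dependence on orders above one up to limits. Section~\ref{sec:bounds} compares all orders with the orders zero and infinity. The proofs are in the appendices.

Two of our tools come from earlier work. The first-order condition at an extremal density is used for $\alpha>1$ in~\cite[Theorem~3]{VEG} and for $\varphi$-Divergences in~\cite{Raginsky}. Comparing divergences by integration along the segment between two measures is a classical device, see~\cite{CRS,NS}. The main new ingredient is the convex test function of Lemma~\ref{lem:test}.

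\section{Background and Definitions}\label{sec:background}
We use the notation of~\cite{VEG}. The alphabets $\X$ and $\Y$ are finite, except in Corollary~\ref{cor:general}. The probability measures on $\X$ form the set $\calP(\X)$, logarithms are natural, and $z_+\triangleq\max(z,0)$.

\subsection{Markov Kernels}
A kernel $K\in\calP(\Y|\X)$ maps $\mu\in\calP(\X)$ to $\mu K(y)=\sum_x\mu(x)K(y|x)$. We call $K$ \emph{positive} if all its entries are positive. The dual kernel is $K^\star_\mu(x|y)=\mu(x)K(y|x)/\mu K(y)$. It acts on functions by conditional expectation, and if $\nu$ has density $f$ with respect to $\mu$, then $\nu K$ has density $K_\mu^\star f$ with respect to $\mu K$. We write $\E$ for the expectation under $\mu$ of a function on $\X$, and under $\mu K$ of a function on $\Y$.

\subsection{Divergences and Contraction Coefficients}
For $\alpha\in(0,1)\cup(1,\infty)$, the R\'enyi Divergence is
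\[
D_\alpha(\nu\|\mu)=\frac1{\alpha-1}\log\sum_x\nu(x)^\alpha\mu(x)^{1-\alpha},
\]
with the value $+\infty$ if $\alpha>1$ and $\nu\not\ll\mu$. The orders $1$ and $\infty$ are obtained as limits. The Hellinger Divergence is $\calH_\alpha=(e^{(\alpha-1)D_\alpha}-1)/(\alpha-1)$. For a convex $\varphi$ with $\varphi(1)=0$, we let $D_\varphi(\nu\|\mu)=\sum_x\mu(x)\varphi(\nu(x)/\mu(x))$, where a symbol with $\mu(x)=0$ contributes $\nu(x)\lim_{r\to\infty}\varphi(r)/r$.

The SDPI constant, or contraction coefficient, of a divergence $D$ is
\[
\eta_D(\mu,K)=\sup_{\nu:\,0<D(\nu\|\mu)<\infty}\frac{D(\nu K\|\mu K)}{D(\nu\|\mu)},
\]
and is zero if no $\nu$ is admissible. We write $\eta_\alpha$ when $D=D_\alpha$. As in~\cite{VEG}, $\eta_0$ is the constant of the reverse KL Divergence $D(\nu\|\mu)=D_{\sf KL}(\mu\|\nu)$. A density is \emph{extremal} if the corresponding $\nu$ attains the supremum. For $\alpha\in(0,1)$, we will use the known bounds
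\begin{equation}\label{eq:known}
\eta_{\chi^2}(\mu,K)\le\eta_\alpha(\mu,K)\le\eta_{\calH_\alpha}(\mu,K),
\end{equation}
from~\cite[Theorem~1]{JEG} and~\cite[Proposition~3]{VEG}.

\section{Properties of the Contraction Coefficient}\label{sec:properties}
\subsection{Monotonicity up to Order One Half}
Our main result requires no assumption on the channel or on the support of the reference measure.

\begin{theorem}\label{thm:main}
For every $(\mu,K)\in\calP(\X)\times\calP(\Y|\X)$ and all $0\le\alpha\le\beta\le\frac12$,
\[
\eta_\alpha(\mu,K)\ge\eta_\beta(\mu,K).
\]
\proofin{app:main}
\end{theorem}

We now explain how the proof works. Approximation and compactness reduce the theorem to the following statement about a single density.

\begin{proposition}\label{prop:derivative}
Let $\mu$ have full support, let $K$ be positive, and let $f$ be an extremal density at an order $\alpha\in(0,\frac12]$. Then
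\[
\frac{\mathrm d}{\mathrm d\beta}\bigg|_{\beta=\alpha}\frac{\log\E[(K_\mu^\star f)^\beta]}{\log\E[f^\beta]}\le0.
\]
\proofin{app:derivative}
\end{proposition}

For a fixed order $\alpha$, write $\ba\triangleq1-\alpha$, $A\triangleq\alpha\ba$, and
\[
\Phi(x)\triangleq\ba+\alpha x-x^\alpha,\qquad\dot\Phi(x)\triangleq\partial_\alpha\Phi(x)=x-1-x^\alpha\log x.
\]
The function $\Phi$ is convex and non-negative, with $\Phi(1)=\Phi'(1)=0$ and $\Phi''(x)=Ax^{\alpha-2}$. Proposition~\ref{prop:derivative} amounts to comparing the means of $\dot\Phi$ at the input and at the output. When $\E\dot\Phi(f)\ge0$, it is enough to apply the SDPI to the mixtures $1-s+sf$. In the opposite case, we apply it to one further function $\psi(f)$. We choose $\psi$ so that $\dot\Phi$ splits into three terms, which are controlled by the extremal value, by the first-order condition, and by the SDPI for $\psi(f)$. The constants involved are
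\begin{equation}\label{eq:constants}
\begin{gathered}
\gamma\triangleq\frac\alpha\ba\in(0,1],\qquad t\triangleq\frac{1-\alpha}{2-\alpha}=\frac1{2+\gamma}\in\Big[\frac13,\frac12\Big),\qquad c\triangleq t(3-\gamma^2),\\
\kappa\triangleq\ba t(2-t),\qquad\tau\triangleq t^2+\kappa\,\frac{1-2\alpha}A=t^2\,\frac{3-2\gamma^2}\gamma.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:test}
Let $\alpha\in(0,\frac12]$. There exist a convex function $\psi$ on $(0,\infty)$ and a constant $c'\ge0$ such that, with $u(x)\triangleq\psi(x)-1-t(x-1)$,
\begin{enumerate}[a)]
\item $\kappa\dot\Phi(x)=\tau\Phi(x)-t\Phi'(x)\big(\psi(x)-1\big)+\Phi(\psi(x))$,
\item $0\le u(x)\le t|x-1|$,
\item $u(x)\le c\,\Phi(x)+c'\dot\Phi(x)$.
\end{enumerate}
\proofin{app:test}
\end{lemma}

Convexity allows $\psi$ to be moved through the channel by Jensen's inequality. Parts b) and c) bound the errors caused by the logarithm in $D_\alpha$ and by the fact that $\psi(f)$ is not normalised. The term $\tau\Phi$ absorbs these errors, with no room to spare at $\alpha=\frac12$.

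Finiteness of the alphabets is needed only in the proof, and can be removed by quantisation.

\begin{corollary}\label{cor:general}
Theorem~\ref{thm:main} holds for probability measures and Markov kernels on arbitrary measurable spaces.
\proofin{app:general}
\end{corollary}

\subsection{Optimality of the Range}
Between the orders $\frac12$ and $1$, no two constants are comparable in general.

\begin{theorem}\label{thm:sharp}
Let $0\le\alpha<\beta\le\infty$ and $\X=\{0,1\}$.
\begin{enumerate}[a)]
\item If $\alpha\ge\frac12$, there is a pair $(\mu,K)$ with $\eta_\alpha(\mu,K)<\eta_\beta(\mu,K)$.
\item If $\alpha<1$, there is a pair $(\mu,K)$ with $\eta_\alpha(\mu,K)>\eta_\beta(\mu,K)$.
\end{enumerate}
\proofin{app:sharp}
\end{theorem}

The pair in Part a) is an asymmetric erasure channel with one rare input. Part b) confirms the numerical observation of~\cite{VEG}. Combining Theorems~\ref{thm:main} and~\ref{thm:sharp} with~\cite[Theorem~1]{VEG} gives the complete classification.

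\begin{corollary}\label{cor:classification}
Let $I\subseteq[0,\infty]$ be an interval with more than one point. The map $\alpha\mapsto\eta_\alpha(\mu,K)$ is
\begin{enumerate}[a)]
\item non-increasing on $I$ for every pair $(\mu,K)$ if and only if $I\subseteq[0,\frac12]$,
\item non-decreasing on $I$ for every pair $(\mu,K)$ if and only if $I\subseteq[1,\infty]$.
\end{enumerate}
\end{corollary}

\subsection{A Converse above Order One}
On $(1,\infty)$, one might hope for relations between orders that are stronger than those of~\cite{VEG}. The next theorem shows that every universal relation that is preserved by limits already follows from scaled convexity.

\begin{theorem}\label{thm:converse}
A function $\zeta:(1,\infty)\to[0,1]$ is the pointwise limit of $\alpha\mapsto\eta_\alpha(\mu_n,K_n)$ for some sequence of pairs if and only if $\alpha\mapsto(\alpha-1)\zeta(\alpha)$ is convex. The pairs can be chosen with $|\X|=2$.
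\proofin{app:converse}
\end{theorem}

\section{Bounds on the Contraction Coefficient}\label{sec:bounds}
Although monotonicity stops at $\frac12$, the value at order zero remains an upper bound up to order one. The reason is that the Hellinger constants are monotone on all of $(0,1)$. In particular, the threshold in Theorem~\ref{thm:main} is an effect of the logarithm that distinguishes $D_\alpha$ from $\calH_\alpha$.

\begin{proposition}\label{prop:bounds}
Let $(\mu,K)\in\calP(\X)\times\calP(\Y|\X)$.
\begin{enumerate}[a)]
\item If $0<\alpha\le\beta<1$, then $\eta_{\calH_\beta}(\mu,K)\le\eta_{\calH_\alpha}(\mu,K)\le\eta_0(\mu,K)$. Consequently, $\eta_\beta(\mu,K)\le\eta_0(\mu,K)$ for all $\beta\in[0,1]$.
\item If $\mu$ has full support, then $\eta_\alpha(\mu,K)\le\eta_\infty(\mu,K)$ for all $\alpha\in[0,\infty]$.
\end{enumerate}
\proofin{app:bounds}
\end{proposition}

\begin{remark}
One can also compare two isolated orders $\alpha<\beta$. The inequality $\eta_\alpha\le\eta_\beta$ holds for all pairs exactly when $\alpha\ge1$. The reverse inequality holds for all pairs if $\beta\le\frac12$, or if $\alpha=0$ and $\beta\le1$. It fails if $\alpha\ge\frac12$, and by~\cite[Proposition~4]{VEG} also if $\alpha\le1<\beta$. We do not determine for which $0<\alpha<\frac12<\beta\le1$ it holds.
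\end{remark}

\begin{thebibliography}{9}
\bibitem{VEG} A.~Vandenbroucque, A.~R. Esposito, and M.~Gastpar, ``Contraction of R\'enyi divergences for discrete channels,'' arXiv:2609.34570, 2026.
\bibitem{AG} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, no.~6, pp.~925--939, 1976.
\bibitem{CRS} M.-D. Choi, M.~B. Ruskai, and E.~Seneta, ``Equivalence of certain entropy contraction coefficients,'' \emph{Linear Algebra Appl.}, vol.~208--209, pp.~29--36, 1994.
\bibitem{Raginsky} M.~Raginsky, ``Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, pp.~3355--3389, 2016.
\bibitem{vEH} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, pp.~3797--3820, 2014.
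\bibitem{JEG} L.~Jin, A.~R. Esposito, and M.~Gastpar, ``Properties of the strong data processing constant for R\'enyi divergence,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024, pp.~3178--3183.
\bibitem{ME} R.~H. Moore and A.~R. Esposito, ``Beyond hypercontractivity: Stronger communication converses via R\'enyi contraction,'' arXiv:2610.13030, 2026.
\bibitem{Yadav} A.~K. Yadav, ``On strong data processing coefficients for Jeffreys--R\'enyi divergences,'' arXiv:2612.13851, 2026.
\bibitem{NS} T.~Nishiyama and I.~Sason, ``On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications,'' arXiv:2004.11197, 2020.
\end{thebibliography}

\appendices
\section{Technical Results}
For $\alpha\in[0,1)$, define $\varphi_\alpha$ by $\varphi_\alpha(1)=\varphi_\alpha'(1)=0$ and $\varphi_\alpha''(x)=x^{\alpha-2}$. Then $D_{\varphi_0}$ is the reverse KL Divergence. For $\alpha>0$, we have $\varphi_\alpha=\Phi/A$ and $D_{\varphi_\alpha}=\calH_\alpha/\alpha$. The first lemma is a form of Euler's Beta integral.

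\begin{lemma}\label{lem:beta}
Let $0\le\alpha<\beta<1$, and let $B$ be the probability measure on $(0,1)$ with density proportional to $s^{1-\beta}(1-s)^{\beta-\alpha-1}$. For all $\nu,\mu\in\calP(\X)$,
\[
D_{\varphi_\beta}(\nu\|\mu)=\int s^{-2}D_{\varphi_\alpha}\big((1-s)\mu+s\nu\,\|\,\mu\big)\,B(\mathrm ds).
\]
\end{lemma}
\begin{proof}
The substitution $s'=sx/(1-s+sx)$ gives $\int(1-s+sx)^{\alpha-2}B(\mathrm ds)=x^{\beta-2}$ for $x>0$. Integrating twice from $x=1$, we obtain $\varphi_\beta(x)=\int s^{-2}\varphi_\alpha(1-s+sx)B(\mathrm ds)$ for $x\ge0$. This handles the symbols in the support of $\mu$. For the others, use $\lim_{x\to\infty}\varphi_\alpha(x)/x=1/(1-\alpha)$ and $\int s^{-1}B(\mathrm ds)=(1-\alpha)/(1-\beta)$.
\end{proof}

The second lemma is the usual local $\chi^2$-approximation, with a reference measure that may approach the boundary of the simplex.

\begin{lemma}\label{lem:local}
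Let $K$ be positive. If $\alpha_n\to\alpha\in(0,1)$, $\mu_n\to\mu$, $\nu_n\to\mu$ and $\nu_n\ne\mu_n$, then
\[
\limsup_{n\to\infty}\frac{D_{\alpha_n}(\nu_nK\|\mu_nK)}{D_{\alpha_n}(\nu_n\|\mu_n)}\le\eta_{\chi^2}(\mu,K).
\]
\end{lemma}
\begin{proof}
Both divergences tend to zero, so we may replace $D_{\alpha_n}$ by $D_{\varphi_{\alpha_n}}$. Write $\nu_n-\mu_n=\varepsilon_nz_n$ with $\|z_n\|_1=1$, and pass to a subsequence along which the limit superior is attained and $z_n\to z$. After division by $\varepsilon_n^2/2$, the numerator tends to $\sum_y(zK(y))^2/\mu K(y)$. In the denominator, a symbol with $\mu(x)>0$ contributes $z(x)^2/\mu(x)$ in the limit. A symbol with $\mu(x)=0$ and $z(x)\ne0$ contributes $+\infty$, because $\varphi_{\alpha_n}(r)\ge(r-1)^2/(2\max(1,r))$. If such a symbol exists, the ratio tends to zero. Otherwise, its limit is at most the $\chi^2$-contraction ratio of $\mu+\varepsilon z$ for small $\varepsilon>0$.
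\end{proof}

\section{Proofs for Section~\ref{sec:properties}}
\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}
Put $\bar t\triangleq1-t=1/(2-\alpha)$, so that $\kappa=(2-\alpha)(3-\alpha)t^2\bar t$. The function $F\triangleq\kappa\dot\Phi-\tau\Phi$ satisfies $F(1)=F'(1)=0$ and
\begin{equation}\label{eq:F}
F(x)=2\alpha t\bar t\,x-\kappa x^\alpha\log x+\tau x^\alpha-\kappa-\ba\tau,\qquad F''(x)=Ax^{\alpha-2}(\kappa\log x-t^2).
\end{equation}
For $x,z>0$, define
\[
\Delta(x,z)\triangleq F(x)-\Phi(z)+t\Phi'(x)(z-1),\qquad\ell(x)\triangleq\bar t+tx^{\alpha-1},\qquad L_0(x)\triangleq\bar t+tx.
\]
Part a) is the equation $\Delta(x,\psi(x))=0$. The function $\Delta$ is strictly concave in $z$, with $\partial_z\Delta=\alpha(z^{\alpha-1}-\ell(x))$, and it tends to $-\infty$ as $z\to\infty$. Since $L_0(x)^{\ba}\ge\bar t+tx^{\ba}$,
\begin{equation}\label{eq:ell}
\ell(x)-L_0(x)^{\alpha-1}\ge\ell(x)-\frac1{\bar t+tx^{\ba}}=\frac{t(x^{\alpha-1}-1)^2}{x^{\alpha-1}+\ba}\ge0.
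\end{equation}
In particular, $\Delta(x,\cdot)$ is decreasing on $[L_0(x),\infty)$.

\textbf{Step 1: Restriction to lines.} For $L(x)=px+q$, define on the set where $L>0$
\[
\Delta_L(x)\triangleq\Delta(x,L(x)),\qquad a_L\triangleq A^{-1}x^{1+\alpha}\big(x^{\ba}\Delta_L\big)'',\qquad b_L\triangleq A^{-1}x^{2-\alpha}\Delta_L''.
\]
Differentiating with the help of~\eqref{eq:F}, we find
\begin{align*}
a_L&=\text{constant}-\frac\kappa Ax^\alpha+(2t-p)x-q^2L^{\alpha-2},\\
b_L&=\kappa\log x-t^2+\alpha tp+\frac{\ba(1-q)}x-p^2(L/x)^{\alpha-2}.
\end{align*}
Hence
\begin{align}
a_L'&=2t-t(2-t)x^{\alpha-1}+p\big[(2-\alpha)q^2L^{\alpha-3}-1\big],\label{eq:a}\\
x^2b_L'&=\kappa x-\ba-q\big[(2-\alpha)p^2(L/x)^{\alpha-3}-\ba\big],\label{eq:b}\\
x^{2-\alpha}a_L''&=(x^2b_L')'=\kappa\Big(1-\frac{\omega_L}{t^2\bar t}\Big),\qquad\omega_L\triangleq p^2q^2x^{2-\alpha}L^{\alpha-4}.\label{eq:fourth}
\end{align}
We claim that the quantity in~\eqref{eq:fourth} is positive in each of the following cases:
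\begin{equation}\label{eq:cases}
\text{(i) }x\le1,\ 0\le p\le t,\ q\ge\bar t;\qquad\qquad\text{(ii) }x\ge1,\ p>0,\ q\ge0,\ p+q\le1.
\end{equation}
With $\theta=px/L$, we have $\omega_L=p^\alpha\theta^{2-\alpha}(1-\theta)^2=(L/x)^\alpha\theta^2(1-\theta)^2$. In case (i), $\theta\le t\le\frac{2-\alpha}{4-\alpha}$, and $\theta^{2-\alpha}(1-\theta)^2$ increases up to the last value. Thus $\omega_L\le t^2\bar t^2<t^2\bar t$. In case (ii), $L/x\le1$, so $\omega_L\le\frac1{16}<\frac2{27}\le t^2\bar t$. This proves the claim.

\textbf{Step 2: Construction of $\psi$.} Let $R\triangleq\Delta_{L_0}$. We have $R(1)=R'(1)=0$, and the formulas above give $b_{L_0}(1)=b_{L_0}'(1)=0$. The line $L_0$ satisfies~\eqref{eq:cases} at every $x>0$. Therefore $R$ has a zero of order exactly four at $1$, and $b_{L_0}$ and $R$ are positive elsewhere. We define $\psi(x)$ to be the unique $z\ge L_0(x)$ with $\Delta(x,z)=0$. This gives Part a) and $u=\psi-L_0\ge0$.

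By the implicit function theorem, $\psi$ is analytic at every $x\ne1$. Near $1$, write $x=1+h$ and expand
\[
\Delta(x,L_0+h^2z)=R-\alpha(\ell-L_0^{\alpha-1})h^2z-\tfrac A2L_0^{\alpha-2}h^4z^2+O(h^6).
\]
Since $\ell-L_0^{\alpha-1}=O(h^2)$, the quotient by $h^4$ extends analytically to $h=0$. There it equals $r_0-r_1z-\frac A2z^2$ with $r_0>0$, a polynomial with a simple positive root. The implicit function theorem now shows that $\psi$ is analytic at $1$ as well, with $\psi(1)=1$, $\psi'(1)=t$ and $\psi''(1)>0$.

\textbf{Step 3: An upper bound on $u$.} Put $s=\ba|\log x|$ and $y=e^{-s}$. We show that
\begin{equation}\label{eq:ubound}
u(x)\le t\max(1,x)(1-y)^2.
\end{equation}
On the two sides of $x=1$, define
\[
\begin{array}{llll}
U(s)=x^{\ba}R(x)/(\alpha t^2),&k=1+\gamma,&j=2,&\text{for }x\le1,\\
U(s)=R(x)/(\alpha t\bar t\,x),&k=1,&j=1,&\text{for }x\ge1.
\end{array}
\]
In both cases $U$ has a zero of order four at $s=0$, and $U(\infty)=1$ by~\eqref{eq:F}. Let $\vartheta=x\frac{\mathrm d}{\mathrm dx}$ and $\varpi\triangleq(2-t)\big(1-\omega_{L_0}/(t^2\bar t)\big)>0$. Equation~\eqref{eq:fourth} reads
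\[
\vartheta(\vartheta-1)(\vartheta-\alpha)(\vartheta+\ba)R=A\ba t\,x^\alpha\varpi.
\]
In the variable $s$, it becomes, on either side,
\begin{equation}\label{eq:ode}
(1+\partial_s)\Big(1+\frac{\partial_s}{1+\gamma}\Big)\Big(1+\frac{\partial_s}{2+\gamma}\Big)U'=ke^{-ks}\varpi.
\end{equation}
Thus $U'$ is the convolution of the right-hand side with the exponential densities of rates $1$, $1+\gamma$ and $2+\gamma$. As $U(\infty)=1$, the right-hand side is itself a probability density. The function $\omega_{L_0}$ is unimodal in $x$, and $\varpi=t(2-t)<1$ at $x=1$, so $\{s:\varpi\le1\}$ is an interval containing $0$. Hence this density stochastically dominates the exponential density of rate $k$.

Increasing an exponential rate makes the variable stochastically smaller. Therefore $U\le U_j$, where $U_j$ is the distribution function of a sum of independent exponential variables of rates $1,2,3,j$. It solves $U_j+U_j'/j=(1-y)^3$ with $U_j(0)=0$. The functions $V_j(s)\triangleq(1-y)^4/(1+2y/j)$ also vanish at $0$, and
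\[
V_2+\tfrac12V_2'=(1-y)^3\,\frac{2+5y+y^2}{2+4y+2y^2},\qquad V_1+V_1'=(1-y)^3\,\frac{1+7y+4y^2}{1+4y+4y^2}.
\]
Both fractions are at least one, so $U\le U_j\le V_j$.

Concavity of $\Delta$ in $z$ gives $\alpha(\ell-L_0^{\alpha-1})u\le R$. By~\eqref{eq:ell} and $\frac12\le\ba\le1$,
\[
\ell-L_0^{\alpha-1}\ge\frac{t(1-y)^2}{y(1+y)}\quad(x\le1),\qquad\qquad\ell-L_0^{\alpha-1}\ge\frac{\bar t(1-y)^2}{1+2y}\quad(x\ge1).
\]
Combining these bounds with $U\le V_j$ proves~\eqref{eq:ubound}.

\textbf{Step 4: Parts b) and c).} Part b) follows from~\eqref{eq:ubound} and $(1-y)^2\le1-y\le1-\min(x,1/x)$. For Part c), set $r=\ba\log x$ and
\[
\Theta\triangleq(\Phi-\alpha\dot\Phi)+(2-\gamma^2)(\Phi+\ba\dot\Phi)=x^\alpha\big[e^{-\gamma r}-1+\gamma r+(2-\gamma^2)(e^r-1-r)\big].
\]
Then $t\Theta=c\Phi+c'\dot\Phi$ with $c'\ge0$, so it suffices to prove $\max(1,x)(1-y)^2\le\Theta$. Divide by $x^\alpha$. Both sides have a double zero at $r=0$, so we may compare their second derivatives in $r$. On the right, we get $\gamma^2e^{-\gamma r}+(2-\gamma^2)e^r$. For $r\ge0$, the left-hand side is $e^r+e^{-r}-2$, and its second derivative $e^r+e^{-r}$ is no larger. For $r\le0$, the left-hand side is $e^{-\gamma r}(1-e^r)^2$, with second derivative
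\[
\gamma^2e^{-\gamma r}+e^r\big[(2-\gamma)^2e^{(1-\gamma)r}-2(1-\gamma)^2e^{-\gamma r}\big].
\]
The bracket is at most $(2-\gamma)^2-2(1-\gamma)^2=2-\gamma^2$, as required.

\textbf{Step 5: Convexity.} We show that $\psi''$ has no zero. Let $L$ be the tangent to $\psi$ at a point $x_1\ne1$. Near $x_1$, the function $\Delta_L$ equals $\psi-L$ times a positive analytic function. Hence $\Delta_L(x_1)=\Delta_L'(x_1)=0$, and $a_L(x_1)$ and $b_L(x_1)$ have the sign of $\psi''(x_1)$. If $\psi''(x_1)=0$, then $a_L'(x_1)$ and $b_L'(x_1)$ have the sign of $\psi'''(x_1)$. Note also that
\begin{equation}\label{eq:atone}
\Delta_L(1)=-\Phi(L(1))\le0\qquad\text{whenever }L(1)>0.
\end{equation}

Suppose that $\psi''$ vanishes in $(0,1)$, and let $x_0$ be its largest zero there. Then $\psi$ is convex on $[x_0,1]$ and $\psi'''(x_0)\ge0$. We first observe that
\begin{equation}\label{eq:left}
a_L'(x_1)<0\quad\text{if $L$ is the tangent at $x_1\in[x_0,1)$ and $p\ge0$.}
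\end{equation}
Indeed, such a tangent has $p\le t$ and $q\ge\bar t$, so $a_L$ is strictly convex on $[x_1,1]$ by~\eqref{eq:cases}. Also $a_L(x_1)\ge0$. If $a_L'(x_1)\ge0$, then $a_L>0$ on $(x_1,1]$ and so $\Delta_L(1)>0$, contradicting~\eqref{eq:atone}.

Since $\psi'''(x_0)\ge0$, it follows from~\eqref{eq:left} that $\psi'(x_0)<0$. There is thus a point $x_1\in(x_0,1)$ with a horizontal tangent. At that point,~\eqref{eq:a} and~\eqref{eq:left} give $2t<t(2-t)x_1^{\alpha-1}$, and the same inequality then holds at $x_0<x_1$. The tangent $L$ at $x_0$ has $p<0$ and $q>L(x_0)$, while $L(x_0)\le1$ by Part b). The bracket in~\eqref{eq:a} is therefore positive at $x_0$. Thus $a_L'(x_0)<0$, contradicting $\psi'''(x_0)\ge0$.

Now suppose that $\psi''$ vanishes in $(1,\infty)$, and let $x_0$ be its smallest zero there. Then $\psi$ is convex on $[1,x_0]$ and $\psi'''(x_0)\le0$. This time,
\begin{equation}\label{eq:right}
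b_L'(x_1)>0\quad\text{if $L$ is the tangent at $x_1\in(1,x_0]$ and $q\ge0$.}
\end{equation}
Indeed, such a tangent has $p\ge t$ and $p+q\le1$, so $x^2b_L'$ is increasing on $[1,x_1]$ by~\eqref{eq:cases}. Also $b_L(x_1)\ge0$. If $b_L'(x_1)\le0$, then $b_L>0$ on $[1,x_1)$, which again contradicts~\eqref{eq:atone}.

By~\eqref{eq:right}, the tangent $L$ at $x_0$ has $q<0$. Since the tangent at $1$ has $q=\bar t$, the tangent at some $x_1\in(1,x_0)$ has $q=0$. From~\eqref{eq:b} and~\eqref{eq:right}, we obtain $\kappa x_0>\kappa x_1>\ba$. At $x_0$, we have $p>L(x_0)/x_0$, while $L(x_0)/x_0\le1$ by Part b). The bracket in~\eqref{eq:b} is therefore positive. Thus $b_L'(x_0)>0$, contradicting $\psi'''(x_0)\le0$. We conclude that $\psi''>0$ everywhere.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:derivative}}\label{app:derivative}
Write $T=K_\mu^\star$, $g=Tf$ and $\lambda=\eta_\alpha(\mu,K)$. Positivity of $K$ gives $g>0$ and, by the strict Jensen inequality, $\lambda<1$. If $\lambda=0$, then $g=1$ and the claim is trivial, so assume $\lambda\in(0,1)$. By homogeneity, every non-zero function $v\ge0$ on $\X$ satisfies
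\begin{equation}\label{eq:sdpi}
\E[(Tv)^\alpha]\ge\big(\E[v^\alpha]\big)^\lambda(\E v)^{\alpha(1-\lambda)},
\end{equation}
with equality at $v=f$. It follows that $f>0$. Otherwise, raising a zero value of $f$ to $\varepsilon$ would increase the right-hand side by an amount of order $\varepsilon^\alpha$, and the left-hand side by only $O(\varepsilon)$.

\textbf{Step 1: Reformulation.} Let $M\triangleq\E[f^\alpha]\in(0,1)$, and set
\[
H\triangleq\E\Phi(f)=1-M,\qquad G\triangleq\E\Phi(g)=1-M^\lambda,\qquad N\triangleq\frac\lambda M,\qquad P\triangleq M^{-\lambda}.
\]
For a function $\chi$ on $(0,\infty)$, write $\sigma(\chi)\triangleq N\,\E\chi(f)-P\,\E\chi(g)$. The derivative in the proposition equals $\sigma(\dot\Phi)/\log M$, so we must prove that $\sigma(\dot\Phi)\ge0$.

Put $J\triangleq\sigma(\Phi)=N-P+1-\lambda$. This is the value at $z=P$ of the function $\lambda z^{1/\lambda}-z+1-\lambda$, which has a double zero at $1$ and second derivative at least $(1-\lambda)/(\lambda P)$ on $[1,P]$. As $P-1=PG$, we obtain $2\lambda J\ge(1-\lambda)PG^2>0$. Moreover, $P-N=1-\lambda-J\le1-\lambda$ and $\lambda H\le G\le H$. Consequently,
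\begin{equation}\label{eq:scalar}
\frac{P(P-N)_+}{2N}\,G^2\le MJ,\qquad PG(H-G)\le2J.
\end{equation}

We use two consequences of~\eqref{eq:sdpi}. First, differentiating at $v=f$ in an arbitrary direction $w$ gives $P\,\E[g^{\alpha-1}Tw]=N\,\E[f^{\alpha-1}w]+(1-\lambda)\E w$, that is,
\begin{equation}\label{eq:foc}
N\,\E[\Phi'(f)w]-P\,\E[\Phi'(g)Tw]=\alpha J\,\E w.
\end{equation}
Second, consider the non-negative Jensen gaps $\varepsilon_\X\triangleq(\E v)^\alpha-\E[v^\alpha]$ and $\varepsilon_\Y\triangleq(\E v)^\alpha-\E[(Tv)^\alpha]$. The function $z\mapsto1-(1-z)^\lambda$ is convex, vanishes at $0$, and equals $G$ at $H$. Hence
\begin{equation}\label{eq:ball}
\varepsilon_\X\le H(\E v)^\alpha\quad\Longrightarrow\quad\varepsilon_\Y\le\frac GH\,\varepsilon_\X.
\end{equation}

\textbf{Step 2: Testing with mixtures.} For $s\in(0,1)$, the density $v=1-s+sf$ satisfies the hypothesis of~\eqref{eq:ball}. Lemma~\ref{lem:beta} therefore gives $1-\E[g^\beta]\le\frac GH(1-\E[f^\beta])$ for $\beta\in(\alpha,1)$. Equality holds at $\beta=\alpha$, so differentiation yields
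\[
\E\dot\Phi(g)\le\frac GH\,\E\dot\Phi(f),\qquad\text{and hence}\qquad\sigma(\dot\Phi)\ge\frac JH\,\E\dot\Phi(f).
\]
If $\E\dot\Phi(f)\ge0$, the proof is complete. Otherwise, both $\E\dot\Phi(f)$ and $\E\dot\Phi(g)$ are negative, and Part c) of Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:means}
0\le m\triangleq\E u(f)\le cH,\qquad\E u(g)\le cG.
\end{equation}

\textbf{Step 3: Testing with $\psi(f)$.} From now on, $v=\psi(f)$, so that $\E v=1+m$. By convexity, $\delta\triangleq Tv-\psi(g)\ge0$. Apply $\sigma$ to Part a) of Lemma~\ref{lem:test}, and use~\eqref{eq:foc} with $w=v-1$. The result is the identity
\begin{equation}\label{eq:identity}
\kappa\,\sigma(\dot\Phi)=\tau J-\alpha tJm+N\,\E\Phi(v)-P\,\E\Phi(Tv)+P\,\Gamma,
\end{equation}
where $\Gamma\triangleq\E\big[\Phi(Tv)-\Phi(\psi(g))-t\Phi'(g)\delta\big]$.

We have $\E\Phi(v)=\Phi(1+m)+\varepsilon_\X$ and $\E\Phi(Tv)=\Phi(1+m)+\varepsilon_\Y$. By Part b) of Lemma~\ref{lem:test}, $\psi(x)$ lies between $1$ and $1+2t(x-1)$, so $\Phi(\psi(x))\le2t\Phi(x)$. Thus $\varepsilon_\X\le2tH\le H$, and~\eqref{eq:ball} applies. It gives $\varepsilon_\Y\le2tG$ and
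\begin{equation}\label{eq:middle}
N\,\E\Phi(v)-P\,\E\Phi(Tv)\ge\frac JG\,\varepsilon_\Y-(P-N)\Phi(1+m).
\end{equation}

\textbf{Step 4: A lower bound on $\Gamma$.} With $\ell(x)=1-t+tx^{\alpha-1}$, we can write
\[
\Gamma=\alpha\,\E[\ell(g)\delta]-\Lambda,\qquad\Lambda\triangleq\E\big[(Tv)^\alpha-\psi(g)^\alpha\big]\ge0.
\]
Let $\rho\triangleq\ell(g)^{-1/\ba}$. By~\eqref{eq:ell}, $\rho\le1+t(g-1)\le\psi(g)$, and in particular $\E[\rho^\alpha]\le1$. The increments of a concave function decrease, so
\[
\Lambda\le\E\big[(\rho+\delta)^\alpha-\rho^\alpha\big]=\E\big[\rho^\alpha\big((1+\delta/\rho)^\alpha-1\big)\big]\le\big(1+\E[\ell(g)\delta]\big)^\alpha-1.
\]
The last step is Jensen's inequality for the weights $\rho^\alpha$, with the missing mass placed at zero. Rearranging gives $\Gamma\ge\Psi(\Lambda)$, where
\[
\Psi(z)\triangleq\Phi\big((1+z_+)^{1/\alpha}\big).
\]
The function $\Psi$ is convex and non-decreasing, and its derivative $\Psi'(z)=(1+z_+)^{1/\gamma}-1$ is convex because $\gamma\le1$.

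Put $d\triangleq(1+m)^\alpha-1\le\alpha m$ and $d_0\triangleq\alpha cG$, so that $\Psi(d)=\Phi(1+m)$. By~\eqref{eq:means}, $\E[\psi(g)^\alpha]\le1+d_0$. Hence $\Lambda\ge d-d_0-\varepsilon_\Y$, and $\Gamma\ge\Psi(d-d_0)-\varepsilon_\Y\Psi'(d-d_0)$. Inserting this and~\eqref{eq:middle} into~\eqref{eq:identity}, we arrive at
\begin{equation}\label{eq:collected}
\kappa\,\sigma(\dot\Phi)\ge\tau J-\alpha tJm-\big[(P-N)\Psi(d)-P\Psi(d-d_0)\big]-\varepsilon_\Y\Big[P\Psi'(d-d_0)-\frac JG\Big].
\end{equation}

\textbf{Step 5: The three error terms.} Since $t\le\ba c$, the first one satisfies $\alpha tJm\le Ac^2HJ$.

For the second, let $k\triangleq\gamma^{-1}(1+m)^{1-2\alpha}$. Then $\Psi''\le k$ on $(0,d)$, so $(\Psi')^2\le2k\Psi$ on $(-\infty,d]$. With $z=\sqrt{\Psi(d-d_0)}$, this implies $\sqrt{\Psi(d)}\le z+d_0\sqrt{k/2}$. Maximising over $z$ and using~\eqref{eq:scalar} and~\eqref{eq:means}, we obtain
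\begin{align*}
(P-N)\Psi(d)-P\Psi(d-d_0)&\le(P-N)_+\big(z+d_0\sqrt{k/2}\big)^2-Pz^2\le\frac{P(P-N)_+}{2N}\,kd_0^2\\
&\le Ac^2(1+m)^{1-2\alpha}MJ\le Ac^2\big(1+(1-2\alpha)cH\big)MJ.
\end{align*}

For the third, we claim that $\Psi'(d-d_0)\le\ba c(H-G)$. This is clear if $d\le d_0$. Otherwise, convexity of $\Psi'$ and the bounds $\Psi'(d)\le\ba m$ and $d\le\alpha m$ give
\[
\Psi'(d-d_0)\le\Big(1-\frac{d_0}d\Big)\ba m\le\ba\Big(m-\frac{d_0}\alpha\Big)\le\ba c(H-G).
\]
By~\eqref{eq:scalar} and $0\le\varepsilon_\Y\le2tG$, the third error term is at most $2t(2\ba c-1)_+J$.

Since $H+M=1$ and $HM\le\frac14$, inequality~\eqref{eq:collected} becomes
\begin{equation}\label{eq:budget}
\frac{\kappa\,\sigma(\dot\Phi)}J\ge\tau-Ac^2\Big(1+\frac{(1-2\alpha)c}4\Big)-2t(2\ba c-1)_+.
\end{equation}

\textbf{Step 6: The constants.} The number $Ac^2/t^2=\gamma(3-\gamma^2)^2/(1+\gamma)^2$ is at most $\frac94$. It is also at most $3-2\gamma$, because
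\[
(3-2\gamma)(1+\gamma)^2-\gamma(3-\gamma^2)^2=(1-\gamma)^2(3+\gamma-2\gamma^2-\gamma^3)\ge0.
\]
As $1-2\alpha\le1-\gamma$ and $c\le\frac32$, it follows that
\[
\frac{Ac^2}{t^2}\Big(1+\frac{(1-2\alpha)c}4\Big)\le3-2\gamma+\frac{27}{32}(1-\gamma)\le4-3\gamma.
\]
Furthermore,
\[
\frac{2t(2\ba c-1)_+}{t^2}=\frac{(8-6\gamma-6\gamma^2)_+}{1+\gamma}\le\frac{(1-\gamma)(3-\gamma)}\gamma.
\]
To see this, note that
\[
(1-\gamma^2)(3-\gamma)-\gamma(8-6\gamma-6\gamma^2)=7\gamma\big(\gamma-\tfrac12\big)^2+\big(10\gamma^2-\tfrac{43}4\gamma+3\big),
\]
where the last quadratic has negative discriminant. The two upper bounds sum to $(3-2\gamma^2)/\gamma=\tau/t^2$. The right-hand side of~\eqref{eq:budget} is therefore non-negative, and $\sigma(\dot\Phi)\ge0$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
The case $\alpha=0$ is contained in Part a) of Proposition~\ref{prop:bounds}, whose proof does not use the theorem. Let $0<\alpha<\beta\le\frac12$.

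\textbf{Positive $K$ and fully supported $\mu$.} Suppose that $\eta_\alpha(\mu,K)<\eta_\beta(\mu,K)$, and choose $\varepsilon>0$ with $\eta_\alpha(\mu,K)<\eta_\beta(\mu,K)-\varepsilon(\beta-\alpha)$. Let $r_f(\theta)$ be the contraction ratio of a non-constant density $f$ at order $\theta$. The supremum of $r_f(\theta)-\varepsilon(\theta-\alpha)$ over $f$ and $\theta\in[\alpha,\beta]$ exceeds $\eta_\alpha(\mu,K)$, and so it exceeds $\eta_{\chi^2}(\mu,K)$. By Lemma~\ref{lem:local}, a maximising sequence cannot accumulate at the constant density. By compactness, the supremum is attained at some $(f,\theta)$, and necessarily $\theta>\alpha$. Then $f$ is extremal at order $\theta$ and $r_f'(\theta)\ge\varepsilon$. This contradicts Proposition~\ref{prop:derivative}.

\textbf{Positive $K$ and arbitrary $\mu$.} It suffices to show that $\mu\mapsto\eta_\theta(\mu,K)$ is continuous for $\theta\in(0,1)$. The ratio associated with a fixed admissible $\nu$ is continuous in $(\mu,K)$, so $\eta_\theta$ is lower semicontinuous in the pair. For upper semicontinuity, let $\mu_n\to\mu$, choose $\nu_n$ within $1/n$ of the supremum for $\mu_n$, and pass to a subsequence with $\nu_n\to\nu$. If $0<D_\theta(\nu\|\mu)<\infty$, the ratios converge to that of $\nu$. If $D_\theta(\nu\|\mu)=\infty$, they tend to zero, since the output divergences of a positive kernel are bounded. If $\nu=\mu$, we use Lemma~\ref{lem:local} and~\eqref{eq:known}. In each case, the limit superior is at most $\eta_\theta(\mu,K)$.

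\textbf{Arbitrary $K$.} The kernel $K_\varepsilon(y|x)\triangleq(1-\varepsilon)K(y|x)+\varepsilon/|\Y|$ is positive and is a post-processing of $K$. By lower semicontinuity, the previous case and data processing,
\[
\eta_\beta(\mu,K)\le\liminf_{\varepsilon\downarrow0}\eta_\beta(\mu,K_\varepsilon)\le\liminf_{\varepsilon\downarrow0}\eta_\alpha(\mu,K_\varepsilon)\le\eta_\alpha(\mu,K).
\]
This completes the proof.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:general}}\label{app:general}
Let $0\le\alpha<\beta\le\frac12$, and let $\nu=f\mu+\nu_\perp$ be the Lebesgue decomposition of a measure admissible at order $\beta$. Choose finite measurable partitions $\mathcal A_n$ of $\X$ such that $f_n\triangleq\E[f|\mathcal A_n]\to f$ in $L^1(\mu)$. Then $\nu_n\triangleq f_n\mu+\nu_\perp$ tends to $\nu$ in total variation.

Form a finite alphabet from the cells of $\mathcal A_n$ with positive $\mu$-measure, together with one extra symbol if $\nu_\perp\ne0$. Let the kernel $S_n$ map each cell to $\mu$ conditioned on that cell, and the extra symbol to the normalisation of $\nu_\perp$. Let $\bar\mu_n$ and $\bar\nu_n$ give each cell its mass under $\mu$ and $f\mu$ respectively, with the remaining mass on the extra symbol. Then $\bar\mu_nS_n=\mu$ and $\bar\nu_nS_n=\nu_n$, and $(\bar\nu_n,\bar\mu_n)$ is a quantisation of $(\nu,\mu)$.

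For any finite quantiser $Q$ of $\Y$, data processing gives $\eta_\alpha(\bar\mu_n,S_nKQ)\le\eta_\alpha(\mu,K)$. By Theorem~\ref{thm:main},
\[
D_\beta(\nu_nKQ\|\mu KQ)\le\eta_\alpha(\mu,K)D_\beta(\bar\nu_n\|\bar\mu_n)\le\eta_\alpha(\mu,K)D_\beta(\nu\|\mu).
\]
Let $n\to\infty$ and take the supremum over $Q$. Since $D_\beta$ is the supremum of its finite quantisations~\cite[Theorem~2]{vEH}, the claim follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\textbf{Part a).} Suppose first that $\alpha\ge1$. Fix $\alpha_1\in(\alpha,\beta)$ and a finite $\beta_1\in(\alpha_1,\beta]$. Theorem~\ref{thm:converse}, proved independently below, applies to $\zeta(\theta)=(\theta-\alpha_1)_+/(\theta-1)$. It gives a pair with $\eta_{\alpha_1}<\eta_{\beta_1}$, and~\cite[Theorem~1]{VEG} then yields $\eta_\alpha<\eta_\beta$.

Now let $\frac12\le\alpha<1$. For $p,\theta\in(0,1)$, put $k=(1-\theta)/(2-\theta)<\frac12$ and
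\[
\mu=[1-p,\ p],\qquad K=\begin{bmatrix}k&1-k&0\\0&\frac12&\frac12\end{bmatrix},\qquad\nu=[1-px,\ px],
\]
where $x\in[0,1/p]\setminus\{1\}$. Let $H$ and $G$ be the means of $\Phi$ evaluated at the input and output densities. As $p\to0$, uniformly for $x$ in a bounded set,
\begin{align*}
H&=p\,\Phi(x)\big(1+O(p)\big),\\
\frac H2-G&=\frac A2p^2(x-1)^2\Big[\frac12-k-\frac{(\frac12-k)^2}{1-k}+O(p)\Big]=\frac A8p^2(x-1)^2\big(\theta+O(p)\big).
\end{align*}
The contraction ratio at order $\alpha$ is thus
\begin{equation}\label{eq:expansion}
\frac{\log(1-G)}{\log(1-H)}=\frac12-\frac p8\,Q_\theta(x)+O(p^2),\qquad Q_\theta(x)\triangleq\Phi(x)+\theta\,\frac{A(x-1)^2}{\Phi(x)}.
\end{equation}
This expansion is valid at every order in $(0,1)$. The function $Q_\theta$ extends continuously to $x=1$, and $Q_\theta(0)=1-(1-\theta)\alpha$.

To control large $x$, note that $K$ is a post-processing of the erasure channel with erasure probability $\frac12$. Hence $G\le H/2$ for all $x$. Comparing power series gives $\log(1-H/2)/\log(1-H)\le\frac12-\frac H8$, so the ratio never exceeds $\frac12-\frac p8\Phi(x)$. As $\Phi(x)\to\infty$ when $x\to\infty$, we conclude that
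\begin{equation}\label{eq:etaexpansion}
\eta_\alpha(\mu,K)=\frac12-\frac p8\min_{x\ge0}Q_\theta(x)+o(p).
\end{equation}

We claim that $Q_1(x)>Q_1(0)=1$ for $x>0$. For $x\ge1$, this follows from $\Phi(x)\le A(x-1)^2/2$. For $0<x<1$, we have
\[
\Phi(x)\big(Q_1(x)-1\big)=\ba x^\alpha\Big[\frac{1-x^{\ba}}\ba\big(\alpha(1-x)+x^\alpha\big)-(1-x)\Big].
\]
Put $r=\sqrt x$. Since $\ba\le\frac12$, we have $(1-x^{\ba})/\ba\ge2(1-r)$. The map $\alpha\mapsto\alpha(1-x)+x^\alpha$ is convex, and its derivative at $\frac12$ is $1-r^2+2r\log r\ge0$. Its value is therefore at least $\frac12(1-r^2)+r>\frac12(1+r)$. Hence the bracket is positive, which proves the claim.

By the claim, the minimisers of $Q_\theta$ tend to $0$ as $\theta\uparrow1$. Since $A(x-1)^2/\Phi(x)\to\alpha$ as $x\to0$, we obtain $\min Q_\theta\ge1-(1-\theta)(\alpha+o(1))$. Fix $\beta_1\in(\alpha,\min(\beta,1))$, and then fix $\theta$ such that $\min Q_\theta>1-(1-\theta)\beta_1$.

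For $\nu=\delta_0$, the input divergence is $-\log(1-p)$ at every order, while the output divergence is non-decreasing in the order. Applying~\eqref{eq:expansion} at order $\beta_1$ and $x=0$ gives
\[
\eta_\beta(\mu,K)\ge\frac12-\frac p8\big(1-(1-\theta)\beta_1\big)+O(p^2).
\]
For small $p$, this exceeds the value in~\eqref{eq:etaexpansion}.

\textbf{Part b).} Take $\mu=\delta_0$, and let $K$ be the binary symmetric channel with crossover probability $\frac14$. At orders at least one, no $\nu$ is admissible and the constant is zero. At an order $\theta\in(0,1)$, the admissible measures are $\nu=[s,1-s]$ with $s\in(0,1)$. The contraction ratio is
\[
\frac{\log\big(\E[g^\theta]^{1/\theta}\big)}{\log s},\qquad g=\frac{\mathrm d\nu K}{\mathrm d\mu K}.
\]
Since $g$ is non-constant with mean one, this ratio is positive and strictly decreasing in $\theta$. It tends to zero as $s\to0$ and as $s\to1$, so its supremum over $s$ is attained. Hence $\eta_\theta(\mu,K)$ is positive and strictly decreasing on $(0,1)$. Together with Part a) of Proposition~\ref{prop:bounds} for $\alpha=0$, this proves the claim. For $\alpha,\beta\in(0,1)$, the continuity in $\mu$ shown in Appendix~\ref{app:main} also gives examples with full support.\hfill$\square$

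\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
Necessity follows from the convexity of $(\alpha-1)\eta_\alpha(\mu,K)$~\cite[Theorem~2]{VEG}.

For sufficiency, note that $0\le(\alpha-1)\zeta(\alpha)\le\alpha-1$. Every supporting line of this convex function thus has the form $a(\alpha-1)-b$ with $a\in[0,1]$ and $b\ge0$. Hence $\zeta$ is a locally uniform limit of functions
\[
\zeta_0(\alpha)=\max_{1\le j\le n}\Big(a_j-\frac{b_j}{\alpha-1}\Big)_+,\qquad a_j\in[0,1],\quad b_j>0.
\]
Pointwise convergence of monotone functions to a continuous limit is locally uniform. By a diagonal argument, it is therefore enough to obtain each $\zeta_0$ as a pointwise limit.

For small $p>0$, take $\mu=[1-p,p]$ and $\Y=\{0,\dots,n\}$. Set $K(j|1)=p^{b_j}$ and $K(j|0)=p^{a_j+b_j}$ for $j\ge1$, and put the remaining mass on the output $0$. Let $g_i$ be the density of $K(\cdot|i)$ with respect to $\mu K$. Fix $\alpha>1$. Up to factors bounded independently of $p$, we have $\mu K(j)\asymp p^{a_j+b_j}$ for $j\ge1$, and so
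\[
g_0\le2,\qquad\E[g_1^\alpha]\asymp1+\sum_{j=1}^np^{b_j-(\alpha-1)a_j}\asymp p^{-(\alpha-1)\zeta_0(\alpha)}.
\]
The contraction ratio of $\nu=\delta_1$ therefore tends to $\zeta_0(\alpha)$ as $p\to0$.

For the matching upper bound, let $\nu=[1-s,s]\ne\mu$ have input density $f$ and output density $g=(1-s)g_0+sg_1$. Put $I=\E[f^\alpha]$, so that $I>1$ and $I\ge s^\alpha p^{1-\alpha}$. For a constant $C\ge1$ independent of $p$ and $s$,
\[
\E[g^\alpha]\le C\big(1+s^\alpha p^{-(\alpha-1)\zeta_0(\alpha)}\big)\le2C\,I^{\zeta_0(\alpha)}.
\]
Moreover, the SDPI constant of a $\varphi$-Divergence is at most the largest Total Variation Distance between two rows of $K$~\cite[Theorem~III.1]{Raginsky}. This gives $\E[g^\alpha]-1\le(I-1)\sum_jp^{b_j}$. Fix $I_0>1$, and use the first bound when $I\ge I_0$ and the second when $I<I_0$. We obtain
\[
\eta_\alpha(\mu,K)\le\max\Big\{\zeta_0(\alpha)+\frac{\log(2C)}{\log I_0},\ I_0\sum_{j=1}^np^{b_j}\Big\}.
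\]
Letting $p\to0$ and then $I_0\to\infty$ completes the proof.\hfill$\square$

\section{Proofs for Section~\ref{sec:bounds}}
\subsection{Proof of Proposition~\ref{prop:bounds}}\label{app:bounds}
For Part a), let $0\le\alpha<\beta<1$. Apply Lemma~\ref{lem:beta} to $(\nu K,\mu K)$, use the SDPI for $D_{\varphi_\alpha}$ under the integral, and apply the lemma again to $(\nu,\mu)$. This shows that the constant of $D_{\varphi_\beta}$ is at most that of $D_{\varphi_\alpha}$, which is the first assertion. The second follows from~\eqref{eq:known} when $\beta\in(0,1)$. For $\beta=1$, fix $\nu\ll\mu$ and let $\beta\uparrow1$ in $D_\beta(\nu K\|\mu K)\le\eta_0(\mu,K)D_\beta(\nu\|\mu)$.

For Part b), it suffices by Part a) and~\cite[Theorem~1]{VEG} to show that $\eta_0(\mu,K)\le\eta_\infty(\mu,K)$. Let $\rho$ be the minimum of $K(y|x)/\mu K(y)$ over all $x$ and all $y$ with $\mu K(y)>0$. If $\rho=1$, all the constants vanish. Otherwise, write $K(\cdot|x)=\rho\,\mu K+(1-\rho)K'(\cdot|x)$, where $K'$ is a kernel with $\mu K'=\mu K$. Convexity of the KL Divergence and data processing give $\eta_0(\mu,K)\le1-\rho$.

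It remains to check that $1-\rho\le\eta_\infty(\mu,K)$, for which we use the computation in the proof of~\cite[Theorem~12]{VEG}. Let $(x,y)$ attain the minimum, and let $\nu$ be $\mu$ conditioned on $\X\setminus\{x\}$. Then
\[
D_\infty(\nu K\|\mu K)\ge\log\frac{1-\rho\mu(x)}{1-\mu(x)}\ge(1-\rho)\log\frac1{1-\mu(x)}=(1-\rho)D_\infty(\nu\|\mu),
\]
as required.\hfill$\square$

\end{document}
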